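\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\title[Flexible bipartite frameworks in space]{Flexible bipartite frameworks in space, examples and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixon's problem on the mobility of complete bipartite frameworks is studied in three dimensions. For $4\leq m\leq n$, the graph $K_{m,n}$ is shown to have a flexible realization in $\R^3$ with no four joints coplanar if and only if $m\leq 5$ or $m=n=6$. For $n\geq 9$ all these realizations are determined: they form a single family, in which the smaller part consists of vertices of a rectangular box. As a consequence, a framework in general position in $\R^3$ with $N$ joints and sufficiently many times $N^{7/4}$ bars has a rigid part. In dimension four and higher no statement of this kind holds.
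\end{abstract}

\maketitle

\section*{Motivation and History}

Take two finite sets $A,B\subset \R^d$, of $m$ and $n$ points, and join every point of $A$ to every point of $B$ by a bar. The result is a \emph{framework} $(A,B)$ with graph $K_{m,n}$, and the points are its \emph{joints}. A framework is \emph{flexible} if some continuous motion of the joints preserves the lengths of the bars and changes the distance between two joints. Otherwise it is \emph{rigid}. We say that it is \emph{in general position} if no $d+1$ joints lie in a hyperplane.

In the plane, counting bars predicts rigidity for $m,n\geq 3$. In 1899 Dixon \cite{Dix} found two exceptions for $K_{3,3}$. In the first, $A$ and $B$ lie on two perpendicular lines. In the second, they lie among the vertices of two rectangles with the same axes of symmetry; Bottema \cite{Bot} described the corresponding mechanism with all eight vertices (see also \cite{Wun}). The proof that there are no other exceptions came a century later. Maehara and Tokushige \cite{MT} gave it for $m\geq 3$, $n\geq 5$, and Walter and Husty \cite{WH} treated $m=n=3$ by computer algebra. Kovalev and Orevkov \cite{KO} give a complete account, which includes the sphere and the hyperbolic plane. The spherical $K_{3,3}$ had been classified by Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS}.

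\bigskip

In space the first order theory is complete. Bolker and Roth \cite{BR} computed the stresses, and it follows that a generic $K_{m,n}$ with $m,n\geq 4$ is rigid precisely when $m+n\geq 10$. By Whiteley \cite{Whi}, a framework whose parts both span $\R^3$ has a nontrivial infinitesimal motion if and only if all its joints lie on a quadric. Two realizations with the same bar lengths are related through Ivory's theorem on confocal quadrics. We refer to Stachel \cite{Sta} for this point of view and for examples.

These results do not decide which frameworks really move. A quadric carries arbitrarily many points in general position, so the first order theory yields no pair $(m,n)$ for which general position implies rigidity. Moreover, five points in general position lie on only one conic, whereas any number of points in general position may lie on a pencil of quadrics. To our knowledge, no spatial counterpart of the theorem of Maehara and Tokushige has been available, and it was not known whether a large $K_{n,n}$ in general position can move.

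\bigskip

Our first aim is to supply this counterpart (Theorem~\ref{main}). Suppose that $A$ does not lie in a plane and that $B$ does not lie in the union of two planes. If $A$ does not lie on four parallel lines, then the framework is rigid. If $n\geq 9$, then it is flexible precisely when it is a \emph{box framework}. This means that, in suitable Cartesian coordinates, the map $x\mapsto (x_1^2,x_2^2,x_3^2)$ sends $A$ to a point and $B$ into a line missing that point. Box frameworks move in the same way as Dixon's second mechanism. The new statement is that nothing else moves.

Our second aim is to determine all pairs $(m,n)$ for which general position implies rigidity (Theorem~\ref{genpos}). For $4\leq m\leq n$ the outcome is as follows.

\begin{center}
\begin{tabular}{|l|l|}\hline
$(m,n)$ & flexible frameworks in general position\\ \hline
$m\geq 6,\ n\geq 7$ & do not exist\\ \hline
$m=4,5,\ n\geq 9$ & exist, and are exactly the box frameworks\\ \hline
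$m=4,5,\ n\leq 8$ & exist\\ \hline
$m=n=6$ & exist, and are never box frameworks\\ \hline
\end{tabular}
\end{center}

\noindent For the finitely many pairs in the last two rows we prove existence only, and do not list all mechanisms.

Raz and Solymosi \cite{RS} proved that a plane framework in general position, on an arbitrary graph with $N$ vertices and at least $cN^{3/2}\log N$ edges ($c$ an absolute constant), has a rigid part with at least three joints. In Section~\ref{sec4} we obtain a theorem of this kind in $\R^3$, and we show that there is none in $\R^d$ for $d\geq 4$.

\bigskip

The proof of the classification has three steps.\\
(1). A motion is replaced by an algebraic curve in the space of quadrics through $B$. That each new position of the framework defines such a quadric is well known (see \cite{Sta} and \cite[Lemma 3.1]{RS}).\\
(2). The points at infinity of this curve are determined. They are cones, and their vertices can be read off from $A$. The idea of studying a linkage through its points at infinity is that of bond theory \cite{HSS}, \cite{GGLS}.\\
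(3). The curve turns out to be a plane curve of degree $2$, $3$ or $4$, and these cases are treated one by one.

\section{Motions and curves of quadrics}

\subsection{Properties of the quadrics through $B$}\label{props}
A complex polynomial of degree $\leq 2$ on $\R^3$ is identified with a symmetric $4\times 4$ matrix, acting on vectors $(x,\epsilon)\in \C^3\times \C$. The point $x$ corresponds to $(x,1)$. We write
\[ P=\begin{pmatrix} M-I & p\\ p^T & c\end{pmatrix},\qquad
T_a=\begin{pmatrix} I & -a\\ -a^T & |a|^2\end{pmatrix}. \]
Thus $M,p,c$ are affine functions of $P$, and $T_a(x)=|x-a|^2$. The dot product is extended bilinearly to $\C^3$. A matrix of rank 3 is called a \emph{cone}, and its kernel, seen as a point of $\PP^3$, is its \emph{vertex}. Let $L$ be the vector space of the $P$ that vanish on $B$.

\medskip
\noindent{\bf Properties of $L$}, when $B$ does not lie in the union of two planes.
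\begin{enumerate}
\item[(i)] \emph{Every nonzero $P\in L$ has rank $\geq 3$.} Otherwise $P$ is a product of two polynomials of degree $\leq 1$, and the real zeros of each factor lie in a plane.
\item[(ii)] \emph{Two cones in $L$ with the same vertex are proportional.} Otherwise they span a pencil of ternary forms. It has a singular member, contradicting (i).
\item[(iii)] $\dim L\leq 3$. Indeed, the pairs of planes form a closed subvariety of dimension 6 in $\PP^9$, and $\PP(L)$ avoids it.
\item[(iv)] \emph{If $\dim L=3$ and $|B|\geq 9$, then the vertex of any cone in $L$ is a base point of $L$.}
\end{enumerate}

\begin{proof}[Proof of {\rm (iv)}]
By (i), two independent members of $L$ meet in a curve of degree 4. Since there are more than eight base points, B\'ezout's theorem shows that some irreducible component $K$ of this curve lies on all members of $L$. If $K$ has degree 4, then the two members generate its ideal, which contradicts $\dim L=3$. If $K$ is a plane curve of degree $\geq 2$, then some nonzero member vanishes on its plane, contradicting (i).

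Let $K$ be a line. Restrict the members of $L$ to a plane $H\supset K$ and divide by the equation of $K$. This is a linear map from $L$ to the 3-dimensional space of linear forms on $H$. Its determinant is a binary form of degree $2+1+1$ in the parameter of $H$, so it has a zero. Again some nonzero member vanishes on a plane.

Therefore $K$ is a twisted cubic. Its projection from a point outside $K$ is a plane cubic. Hence a quadratic cone containing $K$ has its vertex on $K$.
\end{proof}

\subsection{The curve of a motion}
Suppose that neither $A$ nor $B$ lies in a plane. A \emph{placement} is an assignment of new positions $\tilde a,\tilde b\in \R^3$ to the joints, with $|\tilde a-\tilde b|=|a-b|$ for all $a\in A$, $b\in B$. Put $F_a=P+T_a$. If $M$ is invertible, then $\det F_a=0$ is equivalent to
\begin{equation}\label{E}
(a-p)^TM^{-1}(a-p)=c+|a|^2 .
\end{equation}
Let $Z$ be the set of real $P\in L$ such that $M$ is positive definite and $\det F_a=0$ for all $a\in A$.

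\begin{lemma}\label{motion}
For $P\in Z$ the formulas
\begin{equation}\label{place}
\tilde a=M^{-1/2}(a-p),\qquad \tilde b=M^{1/2}b
\end{equation}
define a placement. Every placement is congruent to one of these, for a unique $P$. The framework is flexible if and only if $0$ is not an isolated point of $Z$.
\end{lemma}

\begin{proof}
By \eqref{E}, the points \eqref{place} satisfy $|\tilde a-\tilde b|^2=P(b)+|a-b|^2=|a-b|^2$.

Conversely, consider a placement and fix $a_0\in A$, $b_0\in B$. The bar lengths determine the matrix of the products $(a-a_0)\cdot (b-b_0)$, and this matrix has rank 3. Hence there is a unique invertible $U$ with
\[ \tilde b-\tilde b_0=U(b-b_0),\qquad \tilde a-\tilde a_0=(U^T)^{-1}(a-a_0). \]
The polynomial $P(x)=|\tilde b_0+U(x-b_0)-\tilde a|^2-|x-a|^2$ vanishes on $B$. It does not depend on $a$, since its terms of positive degree do not and $P(b_0)=0$. One has $M=U^TU$, and $F_a$ is singular because it is a sum of three squares. So $P\in Z$.

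The given placement and \eqref{place} have the same distances within $B$ and within $A$, these being determined by $M$ and $M^{-1}$. Hence they are congruent. Further, $P$ is determined by $M$, because $L$ contains no nonzero polynomial of degree $\leq 1$. This gives uniqueness. Finally, $P$ depends continuously on the placement, and a non-isolated point of the semialgebraic set $Z$ is the origin of a nonconstant path in $Z$.
\end{proof}

{\it For the rest of this section and in Section~\ref{sec2} we assume that $A$ does not lie in a plane and that $B$ does not lie in the union of two planes.}

Suppose that $(A,B)$ is flexible. By the Nash curve selection lemma \cite[Proposition 8.1.13]{BCR}, there is a nonconstant analytic and semialgebraic arc in $Z$ which starts at $0$. Its Zariski closure is an irreducible curve $\Gamma_0\subset L$, defined over $\R$. Let $\Lambda\subset L$ be the linear span of $\Gamma_0$, and let $\Gamma$ be the normalization of the projective closure of $\Gamma_0$.

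We regard $P$ as a meromorphic matrix function on $\Gamma$. It takes the value $0$ at some point $t_0$. The function $\det M$ is not identically zero, and \eqref{E} holds identically for every $a\in A$. The degree $\nu$ of $\Gamma_0$ is the sum of the orders of the poles of $P$.

\subsection{The possibilities for the points at infinity}

\begin{lemma}\label{pole}
Let $t\in \Gamma$ be a pole of $P$ of order $k$, with leading coefficient $C\in\Lambda$. Then $C$ is a cone, and its vertex is represented by a vector $V$ of one of the following kinds.\\
{\rm (a)} $V=(O,1)$, where $O\in \R^3$ is the centre of a sphere containing $A$.\\
{\rm (b)} $V=(v,0)$, where $v$ is a real unit vector such that $a\mapsto v\cdot a$ takes exactly two values on $A$.\\
Moreover $PV$ is regular at $t$, and for all $a\in A$
\[ \ord_t (V^TF_aV)\geq k,\qquad \ord_t\det M\equiv k \pmod 2 .\]
\end{lemma}

\begin{proof}
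Let $s$ be a local parameter at $t$. For each $a\in A$ choose a holomorphic vector $X_a=(x_a,\epsilon_a)$ with $F_aX_a=0$ and $X_a(0)\neq 0$. Then $CX_a(0)=0$, so $C$ is a cone by (i). Let $V$ span its kernel. Choose a linear form $\lambda$ with $\lambda(V)=1$ and normalize by $\lambda(X_a)=1$. For $a,a'\in A$,
\[ s^kF_a(X_a-X_{a'})=-s^k(T_a-T_{a'})X_{a'}=O(s^k). \]
Since $C$ is injective on $\ker\lambda$, we obtain $X_a\equiv X_{a'} \bmod s^k$. By symmetry of the matrices, $X_{a'}^T(T_a-T_{a'})X_a=0$. Written out, this is
\begin{equation}\label{ivory}
(a-a')\cdot(\epsilon_{a'}x_a+\epsilon_a x_{a'})=(|a|^2-|a'|^2)\,\epsilon_a\epsilon_{a'} .
\end{equation}
Let $x$ denote one of the $x_a$. We claim that $X_a\equiv V \bmod s^k$.

\medskip
\noindent{\it Suppose that the vertex is a finite point.} Take for $\lambda$ the last coordinate, so that all $\epsilon_a=1$. Then \eqref{ivory} gives $2(a-a')\cdot x\equiv |a|^2-|a'|^2 \bmod s^k$. This real linear system has at most one solution, because $A$ spans. Hence $O=x(0)$ is real and equidistant from the points of $A$, and $x\equiv O \bmod s^k$.

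\medskip
\noindent{\it Suppose that $V=(v,0)$.} No $\epsilon_a$ vanishes identically, since $\det M\neq 0$. Let $e\geq 1$ be the least order of the $\epsilon_a$, and let $\eta_a$ be the coefficient of $s^e$ in $\epsilon_a$. The coefficient of $s^e$ in \eqref{ivory} yields
\[ \bigl(v\cdot a-v\cdot a'\bigr)(\eta_a+\eta_{a'})=0 .\]
The function $v\cdot a$ is not constant on $A$, and some $\eta_a$ is nonzero. It follows that all $\eta_a$ are nonzero, that they are opposite on different level sets of $v\cdot a$, and that they are equal on each level set. In particular there are exactly two level sets. Further $e\geq k$, because $\epsilon_a\equiv\epsilon_{a'}\bmod s^k$.

For $a,a'$ in the same level set, \eqref{ivory} now reads
\[ (\epsilon_a+\epsilon_{a'})\,(a-a')\cdot x=O(s^{e+k}), \]
and $\epsilon_a+\epsilon_{a'}$ has order exactly $e$. Thus $(a-a')\cdot x\equiv 0 \bmod s^k$. These differences $a-a'$ span a real plane, since $A$ spans $\R^3$ and consists of two level sets. So $v$ can be scaled to a real unit normal of this plane, and $x$ is a multiple of $v$ modulo $s^k$. Together with $e\geq k$ and $\lambda(X_a)=1$, this proves the claim.

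\medskip
In both cases $F_aV=-F_a(X_a-V)$ is regular, and
\[ V^TF_aV=(X_a-V)^TF_a(X_a-V)=O(s^k). \]
Finally, the adjugate matrix has the form $\adj F_a=\mu X_aX_a^T$, and $\ord_t\mu=-3k$ because $\adj C\neq 0$. Its last diagonal entry is $\det M=\mu\epsilon_a^2$. This gives the congruence.
\end{proof}

The vertices occurring in Lemma~\ref{pole} will be called the \emph{vertices of $\Gamma$}. At most one of them is finite. By (ii), each vertex $V$ determines its cone $C_V$ up to a factor. Hence the vertices correspond to the points at infinity of $\Gamma_0$, and these points are real. Let $\nu_V$ be the sum of the orders of the poles with vertex $V$, so that $\sum \nu_V=\nu$. Put
\[ f_V(P)=V^T(P+T_a)V .\]
This affine function on $\Lambda$ does not depend on $a\in A$, and $f_V(0)>0$.

\begin{corollary}\label{cones}
{\rm (1)} The cones $C_V$ span $\Lambda$.\\
{\rm (2)} The function $f_V$ is not constant, that is, $V$ is not a base point of $\Lambda$.\\
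{\rm (3)} $2\nu_V\leq \nu$. In particular $\Gamma$ has at least two vertices and $\dim\Lambda\geq 2$.
\end{corollary}

\begin{proof}
(1). Since $PV$ is regular, every coefficient of the polar part of $P$ at a pole with vertex $V$ annihilates $V$. By (i) and (ii) it is a multiple of $C_V$. A linear form on $\Lambda$ that vanishes on all $C_V$ therefore gives a holomorphic function on $\Gamma$. This function vanishes at $t_0$, hence everywhere, and so the form is zero.

(2) and (3). As a function on $\Gamma$, $f_V$ is positive at $t_0$ and has at least $\nu_V$ zeros. It has at most $\nu-\nu_V$ poles.
\end{proof}

\begin{lemma}\label{finite}
If $P$ is regular at $t$ and $\ord_t\det M$ is odd, then $M(t)=0$.
\end{lemma}

\begin{proof}
Let $s^{e_1},s^{e_2},s^{e_3}$, with $0\leq e_1\leq e_2\leq e_3$, be the elementary divisors of $M$ at $t$. Then $M^{-1}$ has a pole of order $e_3>0$. Its leading coefficient $G$ has rank equal to the number of indices $i$ with $e_i=e_3$. By \eqref{E}, $(a-p(t))^TG(a-p(t))=0$ for all $a\in A$. If $G$ had rank 1, then $A$ would lie in a plane. Thus $e_2=e_3$, and $e_1$ is odd, hence positive.
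\end{proof}

\subsection{The classification}
For Cartesian coordinates on $\R^d$ put $\sq(x)=(x_1^2,\dots,x_d^2)$.

\begin{definition}
{\rm A framework $(A,B)$ in $\R^3$ is a \emph{box framework} if there are Cartesian coordinates such that $\sq(A)$ is a single point $q$ and $\sq(B)$ lies on a line not containing $q$.}
\end{definition}

Thus $A$ consists of vertices of a rectangular box. The set $B$ lies on the intersection of two quadrics with the symmetries of the box, and this intersection avoids the vertices.

\begin{lemma}\label{stretch}
Let $A,B\subset\R^d$ be arbitrary sets with $\sq(A)\subset q+\R g$ and $\sq(B)\subset r+\R h$. Let $f\in\R_{>0}^d$ satisfy
\begin{gather*}
\sum g_i(f_i^{-1}-1)=0,\qquad \sum h_i(f_i-1)=0,\\
\sum q_i(f_i^{-1}-1)+\sum r_i(f_i-1)=0 .
\end{gather*}
Then $\tilde a_i=a_i/\sqrt{f_i}$, $\tilde b_i=b_i\sqrt{f_i}$ preserves all bar lengths. In particular, a box framework in which $A$ spans $\R^3$ is flexible.
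\end{lemma}

\begin{proof}
The product $a\cdot b$ is unchanged, and the equations imply that $|a|^2+|b|^2$ is unchanged. For a box framework $g=0$. The gradients of the remaining two equations at $f=(1,1,1)$ are $h$ and $r-q$, which are independent. So the solutions form a smooth curve through this point, and some distance in $A$ varies along it.
\end{proof}

\begin{theorem}\label{main}
Let $A,B\subset \R^3$ be finite sets. Suppose that $A$ does not lie in a plane and that $B$ does not lie in the union of two planes.\\
{\rm (1)} If $A$ does not lie in the union of four parallel lines, then $(A,B)$ is rigid.\\
{\rm (2)} If $|B|\geq 9$, then $(A,B)$ is flexible if and only if it is a box framework.
\end{theorem}

The theorem is a consequence of the next statement, which is proved in Section~\ref{sec2}.

\begin{proposition}\label{pencil}
If $(A,B)$ is flexible and $\dim\Lambda=2$, then $(A,B)$ is a box framework.
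\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
(1). Suppose that $(A,B)$ is flexible. Two different vertices of kind (b) would put $A$ on four parallel lines. So $\Gamma$ has at most two vertices, and $\dim\Lambda=2$ by Corollary~\ref{cones}. By Proposition~\ref{pencil}, $A$ lies on four parallel edges of a box, a contradiction.

(2). Suppose that $(A,B)$ is flexible. By (iii) and Corollary~\ref{cones}, $\dim\Lambda$ is 2 or 3. In the second case $\Lambda=L$, and (iv) contradicts Corollary~\ref{cones}(2). So Proposition~\ref{pencil} applies. The converse is Lemma~\ref{stretch}.
\end{proof}

\begin{remark}
{\rm Four parallel lines lie in two planes. Hence \emph{a framework is rigid as soon as neither part lies in the union of two planes}. Some such hypothesis is needed. For example, the vertices of two different boxes with the same three planes of symmetry form a flexible $K_{8,8}$, by Lemma~\ref{stretch}.}
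\end{remark}

\section{Curves in a pencil of quadrics}\label{sec2}

\subsection{The vertices and the degree}\label{prelim}
In this section $\dim\Lambda=2$, so $\Gamma_0$ is an affine plane curve. Any two of the cones $C_V$ span $\Lambda$. Therefore
\begin{equation}\label{conj}
V'^TPV=0 \quad\text{for all } P\in\Lambda \text{ and all vertices } V\neq V' .
\end{equation}
For general $P\in \Lambda$ all $V^TPV$ are nonzero, by Corollary~\ref{cones}(2). Hence the vertices are linearly independent.

The derivative of $\det(C_V+\tau P)$ at $\tau=0$ is a nonzero multiple of $V^TPV$. So $\det P$ is a nonzero binary quartic on $\Lambda$, and each $C_V$ is a simple zero of it. The polynomial $\det F_a$ on $\Lambda$ has highest part $\det P$ and vanishes on $\Gamma_0$. Thus $\nu\leq 4$. By Corollary~\ref{cones}(3) we have $\nu\geq 2$, and for $\nu\leq 3$ there are exactly $\nu$ vertices, each belonging to one simple pole.

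We will show that $\nu\neq 2$, and that for $\nu=3,4$ there are Cartesian coordinates with
\begin{equation}\label{diag}
\sq(A)=\{q\},\qquad P=\sum_{i=1}^3(f_i-1)x_i^2+c\quad\text{for all }P\in\Lambda .
\end{equation}

This suffices for Proposition~\ref{pencil}. Indeed, the common zeros of the real pencil $\Lambda$ then form the preimage under $\sq$ of a line $\ell$, and $\sq(B)\subset\ell$. All $q_i$ are positive, since $A$ spans. Equation \eqref{E} reads $\sum q_i(f_i^{-1}-1)=c$. If $q\in\ell$, then also $\sum q_i(f_i-1)+c=0$, and so $\sum q_i(f_i+f_i^{-1}-2)=0$. On our arc in $Z$ the $f_i$ are positive, so this forces $f_i=1$ and $P=0$. This contradiction shows that $q\notin \ell$.

\subsection{Degree 2 does not occur}
Here $\Gamma_0$ is a real conic with two real points at infinity, that is, a hyperbola. Consider its real branch through $0$. The points of this branch where $M$ is positive definite belong to $Z$ and give placements \eqref{place}. In any placement, two joints of the same part are at distance at most twice the length of the longest bar. Since $A$ and $B$ span, $M$ and $M^{-1}$ are bounded on this set of points. The set is therefore both open and closed in the branch, and $M$ is bounded on the whole branch. But the linear map $P\mapsto M-I$ is injective on $L$, and the branch is unbounded. This is a contradiction.

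\subsection{Degree 3}
The orders of $\det M$ add up to zero. By Lemma~\ref{pole}, the three poles of $P$ contribute an odd number. By Lemma~\ref{finite} there is a point $P^*\in\Gamma_0$ at which $M=0$.

Two of the three vertices have the form $V_i=(v_i,0)$, $i=1,2$. Since $C_{V_i}V_i=0$, the vectors $PV_i$ with $P\in\Lambda$ are multiples of a single real vector $\omega_i$. We regard $\omega_i$ as a linear form. It does not vanish at $V_i$, so it defines an affine plane $H_i$. For a vector $u$ parallel to $H_i$ one has $u^T(M-I)v_i=0$ on $\Lambda$. Evaluating at $P^*$ gives $u\cdot v_i=0$. Hence $H_i$ is perpendicular to $v_i$. By \eqref{conj}, $v_2$ is parallel to $H_1$. We may thus choose Cartesian coordinates with $H_i=\{x_i=0\}$. Then
\[ P=\sum_{i=1}^3(f_i-1)x_i^2+2p_3x_3+c, \]
where $f_i=f_{V_i}$ for $i=1,2$, and \eqref{E} becomes
\begin{equation}\label{E3}
\frac{a_1^2}{f_1}+\frac{a_2^2}{f_2}+\frac{(a_3-p_3)^2}{f_3}=c+|a|^2 .
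\end{equation}

Let $t_1$ be the simple pole with vertex $V_1$. There $f_1$ has a zero, of order $j\geq 1$ say. Since $C_{V_1}$ has rank 3, $f_2$ has a pole at $t_1$, and so has at least one of $f_3,p_3$.

{\it We claim that $f_3$ has a pole at $t_1$.} If not, then the linear parts of $f_1$ and $f_3$ both vanish on $C_{V_1}$. As $f_1$ and $f_3$ both vanish at $P^*$ and equal 1 at $0$, they coincide. Then the third term of \eqref{E3} has a pole of order $j+2$, while the other terms have poles of order at most $j$. This proves the claim. Likewise $f_1$ and $f_3$ have poles at the point $t_2$ with vertex $V_2$.

Subtracting the equations \eqref{E3} for $a,a'\in A$, we find
\[ \sum_{i=1}^3(a_i^2-a_i'^2)(f_i^{-1}-1)=2(a_3-a_3')\,p_3/f_3 .\]
At $t_1$ the functions $1/f_2$, $1/f_3$, $p_3/f_3$ are regular and $1/f_1$ is not. Hence $a_1^2=a_1'^2$, and in the same way $a_2^2=a_2'^2$. What remains is
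\[ (a_3+a_3')(1-f_3)=2p_3\quad\text{whenever } a_3\neq a_3' .\]
Such a pair exists, and we place the origin on the $x_3$-axis so that $a_3+a_3'=0$ for this pair. Then $p_3=0$. Since $f_3$ is not constant, $a_3^2$ is constant on $A$. This proves \eqref{diag}.

\subsection{Degree 4}
Now each $\det F_a$ is an equation of $\Gamma_0$. These polynomials have the same highest part, so $\det F_a$, as a polynomial on $\Lambda$, does not depend on $a$. Every zero of $\det P$ is a point at infinity of $\Gamma_0$, hence one of the $C_V$, hence simple. So there are four vertices. Being independent, they are $(O,1)$ and $V_i=(v_i,0)$, $i=1,2,3$, where the $v_i$ form a basis of $\R^3$.

Take $O$ as origin. Then $|a|$ is constant on $A$, and \eqref{conj} gives $p=0$. Since
\[ \det F_a=(c+|a|^2)\det M-a^T(\adj M)\,a ,\]
the polynomial $a^T(\adj M)a$ on $\Lambda$ does not depend on $a\in A$.

In what follows $\{i,j,k\}=\{1,2,3\}$. Put $\xi_i=v_i\cdot a$, $\gamma_k=v_i\cdot v_j$ and $f_i=f_{V_i}=v_i^TMv_i$. By \eqref{conj}, $v_i^TMv_j=\gamma_k$ on $\Lambda$. Up to a nonzero constant factor, $a^T(\adj M)a$ equals
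\begin{equation}\label{adj}
\sum_k \xi_k^2\,(f_if_j-\gamma_k^2)+2\sum_k \xi_i\xi_j\,(\gamma_i\gamma_j-\gamma_kf_k).
\end{equation}
The linear part $\varphi_i$ of $f_i$ is nonzero and vanishes on $C_{V_i}$. So the $\varphi_i$ are pairwise independent, and the three products $\varphi_i\varphi_j$ are linearly independent. The quadratic part of \eqref{adj} now shows that each $\xi_k^2$ is constant on $A$. These constants are nonzero because $A$ spans. The first sum in \eqref{adj} is therefore independent of $a$, and then so is $\sum_k\xi_i\xi_j\gamma_k\varphi_k$.

Let $a,a'\in A$ with $a'\neq\pm a$. Up to an overall sign, their vectors $\xi$ differ by the sign of exactly one coordinate, say the $k$-th. Comparing $a$ and $a'$ gives
\[ \xi_j\xi_k\gamma_i\varphi_i+\xi_i\xi_k\gamma_j\varphi_j=0, \]
so $\gamma_i=\gamma_j=0$. The set $A$ does not lie on two lines through $O$. Thus, for fixed $a$, two different values of $k$ occur, and all $\gamma_k$ vanish. The $v_i$ are an orthonormal basis, and \eqref{diag} holds in this basis. This completes the proof of Proposition~\ref{pencil}.

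\section{Frameworks in general position}

\begin{theorem}\label{genpos}
Let $4\leq m\leq n$. The graph $K_{m,n}$ has a flexible realization in $\R^3$ with no four joints coplanar if and only if $m\leq 5$ or $m=n=6$. For $n\geq 9$, a realization with no four joints coplanar is flexible if and only if it is a box framework.
\end{theorem}

Seven points in general position do not lie on two planes. So the last statement is contained in Theorem~\ref{main}(2). We now prove the first.

\subsection{$m\geq 6$, $n\geq 7$}
If six points lie on four parallel lines, then one line contains three of them, or two lines contain two each. In both cases four of the points are coplanar. Hence Theorem~\ref{main}(1) applies and the framework is rigid. This argument only uses that no four joints \emph{of the same part} are coplanar.

\subsection{$m\leq 5$}\label{five}
Let $A$ consist of $m$ of the points
\[ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1),\ (1,1,1),\ (-1,-1,-1). \]
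Their unique affine relation has coefficients $1,1,1,-1,-2$, so no four are coplanar. Consider the arc
\[ \tau\mapsto(\sqrt{\tau+1},\sqrt{\tau+2},\sqrt{\tau+3}),\qquad \tau>0 .\]
The three coordinate functions have different branch points, so together with 1 they are linearly independent. Every plane therefore meets the arc in a discrete set. We choose the points of $B$ on the arc, one after the other, off the planes spanned by earlier joints. The result is a box framework in general position, and it is flexible by Lemma~\ref{stretch}.

\subsection{$m=n=6$}
Write points as $(u,z)$ with $u=(x,y)$, and let $\sigma(x,y,z)=(-y,x,-z)$. This isometry has order 4 and preserves the ellipsoid $|u|^2+2z^2=1$. Choose three general points $a_i=(u_i,z_i)$ on the ellipsoid and put
\[ A=\{a_i,\ \sigma^2a_i \mid i=1,2,3\},\qquad B=\sigma A .\]

\noindent{\it The framework is in general position.} It suffices to show, for each choice of four joints, that they are not coplanar for \emph{some} choice of the $a_i$. Suppose first that one of the four is alone in its $\sigma$-orbit. It can be moved freely on the ellipsoid, and the other three are not collinear. Next, a full general orbit is not coplanar.

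There remain two chords belonging to different orbits. Each has the form $\{a,\sigma a\}$ or $\{a,\sigma^2a\}$. Two chords of the same form specialize to a full orbit. Finally, a chord $\{a,\sigma^2a\}$ is horizontal and meets the $z$-axis. A general chord $\{a',\sigma a'\}$ spans a line that is not horizontal and misses the axis. These two lines are skew after a suitable rotation of $a$ about the axis.

\medskip
\noindent{\it The framework is flexible.} We look for elements of $Z$ of the form
\[ P=u^T(W-I)u+(f-1)z^2+2wz+c, \]
with $W$ a symmetric $2\times 2$ matrix. Such a $P$ is invariant under $\sigma^2$. It vanishes on $B$ if and only if
\begin{equation}\label{B66}
u_i^T(\adj W)u_i+fz_i^2-2wz_i+c=|u_i|^2+z_i^2\qquad(i=1,2,3).
\end{equation}
We impose $\det W=f$. Then \eqref{E}, multiplied by $f$, reads
\[ u_i^T(\adj W)u_i+(z_i-w)^2=f\,(c+|u_i|^2+z_i^2). \]
Subtracting \eqref{B66} leaves $w^2-(1+f)c=(f-1)(|u_i|^2+2z_i^2)$, and this does not depend on $i$. So it suffices to solve \eqref{B66} together with
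\[ \det W=f,\qquad w^2-(1+f)c=f-1 .\]
These are five equations in six unknowns, and $P=0$ is a solution. We linearize there, writing
\[ \dot W=\begin{pmatrix}\alpha+\delta&\beta\\ \beta&\alpha-\delta\end{pmatrix}. \]
The last two equations give $\dot f=2\alpha$ and $\dot c=-\alpha$. Then \eqref{B66} gives
\[ \delta(x_i^2-y_i^2)+2\beta x_iy_i+2\dot w z_i=0\qquad (i=1,2,3). \]
The functions $x^2-y^2$, $xy$, $z$ are independent on the ellipsoid, so $\delta=\beta=\dot w=0$ for general $a_i$. The Jacobian matrix has rank 5, and the solutions form a smooth real curve through $0$. By Lemma~\ref{motion} the framework is flexible. This completes the proof of Theorem~\ref{genpos}.

\section{Rigid parts of dense frameworks}\label{sec4}

In the first theorem the graph is arbitrary. A \emph{part} of a framework is a subset of the joints together with bars between them.

\begin{theorem}
There is a constant $c_0$ with the following property. Every framework in $\R^3$ with $N$ joints, no four coplanar, and at least $c_0N^{7/4}$ bars has a rigid part with graph $K_{4,9}$.
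\end{theorem}

\begin{proof}
Call four joints \emph{special} if they are vertices of a rectangular box. We first show that three given joints $a_1,a_2,a_3$ lie in at most $\kappa$ special quadruples, for an absolute constant $\kappa$.

There are finitely many ways to assign the labels $a_1,a_2,a_3,x$ to four vertices of a box. Fix one. The six squared distances are then linear forms in the squares of the three edge lengths, so they satisfy at least three independent linear relations. The three squared distances between the $a_i$ span a space of dimension at least 2, so at most one independent relation involves only these. Hence the coefficient vectors $(c_1,c_2,c_3)$ of the terms $|x-a_i|^2$ in the relations fill a space of dimension at least 2. One of them is nonzero and has $c_1+c_2+c_3=0$. The corresponding relation $\sum c_i|x-a_i|^2=\text{constant}$ confines $x$ to a plane, and a plane contains at most three joints. This gives $\kappa$.

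Suppose that there is no rigid $K_{4,9}$. By Theorem~\ref{main}(2), a quadruple that is not special has at most eight common neighbours. Counting as in \cite{KST}, we find that the degrees $d_v$ satisfy
\[ \sum_v\left(\binom{d_v}{4}-\kappa\binom{d_v}{3}\right)\leq 8\binom{N}{4}. \]
Thus $\sum d_v^4=O(N^4)$, and H\"older's inequality gives $\sum d_v=O(N^{7/4})$.
\end{proof}

Three is the largest dimension in which results like this one and Theorem~\ref{genpos} can hold.

\begin{theorem}
For all $d\geq 4$ and all $n$ there is a realization of $K_{n,n}$ in general position in $\R^d$ in which every part with at least three joints is flexible.
\end{theorem}

\begin{proof}
Choose general vectors $q,g,r,h\in\R_{>0}^d$. We take $A$ on the arc $x_i=\sqrt{q_i+\tau g_i}$ and $B$ on the arc $x_i=\sqrt{r_i+\tau h_i}$, with $\tau>0$. As in Subsection~\ref{five}, the functions $1,x_1,\dots,x_d$ are linearly independent on each arc.

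The three equations of Lemma~\ref{stretch} have independent gradients $-g$, $h$, $r-q$ at $f=(1,\dots,1)$. They define a manifold of dimension $d-3\geq 1$ near this point. Fix a smooth path in it with initial velocity $\dot f\neq 0$. Along the resulting motion, the squared distance between two points $x,x'$ of the same arc has initial derivative
\[ \pm\sum \dot f_i\,(x_i-x_i')^2 .\]
The sum $\sum\dot f_ix_i^2$ is constant on each arc, because $\dot f\cdot g=\dot f\cdot h=0$. So for fixed $x'$ the derivative vanishes only when $x$ lies in a certain hyperplane.

We can therefore choose the joints one after the other, avoiding finitely many hyperplanes at each step, such that they are in general position and all these derivatives are nonzero. Among any three joints, two lie on the same arc, and their distance varies.
\end{proof}

\end{document}
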